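\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,graphicx}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rail}{\mathsf{rail}}
\newcommand{\adr}{\mathsf{adr}}
\newcommand{\blk}{\mathsf{blk}}
\newcommand{\lab}{\mathsf{lab}}
\newcommand{\src}{\mathsf{src}}
\newcommand{\test}[1]{[\![\,#1\,]\!]}

\title{Quadratic Lower Bounds for\\ Extended Regular Expression Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Extended regular expressions add intersection and complement to the classical operators. The matching problem asks whether a string of length $n$ lies in the language of such an expression of length $m$. Bille, G{\o}rtz and Jessen solve it in $O(n^\omega k+n^2m)$ time and $O(n^2+m)$ space, where $k$ counts the intersections and complements. The known polynomial lower bounds concern time only, and they rest on fine-grained conjectures.

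We show that an extended regular expression can run an arbitrary parallel program whose memory is nearly \emph{quadratic} in the length of the string. This gives lower bounds of three new kinds. First, quadratic space is optimal for polynomial-time matching, unless reachability in sparse directed graphs on $V$ vertices can be decided in polynomial time and $V^{1-\delta}$ space. Second, we obtain a quadratic bound from a classical complexity assumption. The standard dynamic program runs in parallel time $m\log^{O(1)}(n+m)$. If any deterministic algorithm achieves this time with $n^{2-\eps}\poly(m)$ processors and memory, then all of PSPACE is decidable in quasi-polynomial time. Third, with no assumption at all, every deterministic parallel algorithm with space $S$ and time $T$ on inputs of size $N$ has $ST^2\ge N^2/\log^{O(1)}N$.

The last two results come from applying the simulation to the matching algorithm itself. All bounds hold for star-free expressions over five letters.
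\end{abstract}

\section{Introduction}

An \emph{extended regular expression} is built from letters using concatenation, union, star, intersection and complement. In the \emph{matching problem} we receive such an expression $R$ of length $m$ and a string $Q$ of length $n$, and must decide whether $Q$ belongs to the language $L(R)$. Without intersection and complement, Thompson's algorithm~\cite{Tho68} takes $O(nm)$ time and only $O(m)$ working space.

With these two operators, the known algorithms that are polynomial in $n$ and $m$ record which substrings of $Q$ match which subexpressions. Hopcroft and Ullman~\cite{HU79} do this for every subexpression, in $O(n^3m)$ time and $O(n^2m)$ space. Yamamoto and Miyazaki~\cite{YM03} replace $m$ in the leading terms by the number $k$ of intersections and complements. Bille, G{\o}rtz and Jessen~\cite{BGJ25} reach $O(n^\omega k+n^2m)$ time, with a further saving of a logarithmic or word-length factor in the second term, and $O(n^2+m)$ space. Here $\omega$ is the exponent of matrix multiplication, now known to be at most $9/4$~\cite{OAI26,DLSW26}. They point out that their method needs $\Omega(n^2)$ bits to store a single matrix. This leaves open whether the quadratic cost belongs to the method or to the problem.

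On the side of hardness, Petersen proved that the problem is P-complete~\cite{Pet00}, and LOGCFL-complete if complement is excluded~\cite{Pet02}. Neither result gives a superlinear bound. Nogami, Nakamura and Terauchi~\cite{NNT26} rule out time $n^{2-\eps}\poly(m)$ under the Orthogonal Vectors Conjecture and time $n^{\omega-\eps}\poly(m)$ under the $k$-Clique Hypothesis. We know of no superlinear lower bound on space, conditional or not.

There is also new reason to seek bounds that avoid fine-grained conjectures. The 3SUM and APSP hypotheses~\cite{AV26} and the Hyperclique Hypothesis~\cite{Fis26} have been refuted, and refutations of ETH and SETH have been announced (see~\cite{Fis26,Chu26}). Table~\ref{tab:bounds} compares the earlier lower bounds with ours.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\resizebox{\textwidth}{!}{%
\begin{tabular}{|l|l|l|l|}
\hline
Excluded bound & Algorithms & Assumption & \\
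\hline
time $n^{2-\eps}\poly(m)$ & sequential & Orthogonal Vectors & \cite{NNT26}\\
time $n^{\omega-\eps}\poly(m)$ & sequential & $k$-Clique & \cite{NNT26}\\
\hline
space $n^{2-\eps}m^{o(1)}$ & polynomial time & sparse reachability & Theorem~\ref{thm:space}(i)\\
space $n^{2-\eps}\poly(m)$ & polynomial time & succinct reachability & Theorem~\ref{thm:space}(ii)\\
space or work $n^{2-\eps}\poly(m)$ & parallel time $m\log^{O(1)}(n+m)$ & PSPACE $\not\subseteq$ quasi-polynomial time & Theorem~\ref{thm:collapse}\\
$ST^2\le(n+m)^{2-\eps}$ & parallel & none & Theorem~\ref{thm:uncond}\\
time $(n^2m)^{1-\eps}$ & sequential & Circuit-SAT & Theorem~\ref{thm:time}\\
\hline
\end{tabular}}
\caption{Lower bounds for extended regular expression matching. The space of a parallel algorithm counts both processors and memory cells.}
\label{tab:bounds}
\end{table}

\paragraph{Our Contributions}
\begin{itemize}
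\item We give a general simulation of parallel machines by extended regular expressions. Space $S$ and time $T$ become a string of length about $T\sqrt S$ and an expression of length about $T$.
\item We show that the exponent $2$ in the space bound of~\cite{BGJ25} is optimal, unless a long-standing barrier for directed reachability falls.
\item We prove a quadratic lower bound for parallel matching that assumes only that PSPACE is not contained in quasi-polynomial time. We are not aware of an earlier bound of this kind for a string problem.
\item We prove an unconditional trade-off between space and parallel time.
\item We give a sequential time bound that also captures the factor $m$.
\end{itemize}

\subsection{Main Results}

Our parallel model is the deterministic priority CRCW PRAM, and its \emph{space} is the number of processors plus the number of memory cells used (see Section~\ref{sec:prelim}). Sequential algorithms have read-only access to their input, and only their working space is counted. The notation $\tilde O$ hides polylogarithmic factors. All of the lower bounds derive from the following simulation.

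\begin{theorem}\label{thm:sim}
For every PRAM program $\Pi$ there is a constant $c$ with the following property. Let $w\ge2$, $1\le S\le 2^w$ and $T\ge1$, and let $x$ be a bit string with $|x|\le S$. There are a star-free extended regular expression $R$ and a string $Q$ over five letters with
\[
|Q|\le T\sqrt S\,w^c\qquad\text{and}\qquad |R|\le(T+|x|)\,w^c
\]
such that, if $\Pi$ with word length $w$ halts on $x$ within time $T$ and space $S$, then $Q\in L(R)$ iff $\Pi$ accepts $x$. If $|x|\le\sqrt S$, then $R$ can be chosen independent of $x$ and of length at most $Tw^c$.

Any symbol of $R$ or $Q$ can be computed in time $\poly(T,w,|x|)$ using $\poly(w,\log T)$ bits of working space.
\end{theorem}

We begin with sequential space. The traversal order of~\cite{BGJ25} keeps only $O(\log m)$ matrices at a time, and a parenthesized expression can be navigated with $O(\log m)$ bits. Hence polynomial time is possible with $\tilde O(n^2)$ working space.

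For comparison, consider reachability in a directed graph on $V$ vertices. To our knowledge, the least space known to suffice in polynomial time is $V/2^{\Theta(\sqrt{\log V})}$, even for sparse graphs~\cite{BBRS98}. Space $V^{1-\delta}$ requires superpolynomial time in the NNJAG model~\cite{EPA99}. That it does so in general for sparse graphs is essentially Yamakami's linear space hypothesis~\cite{Yam17}. Call a graph of out-degree at most two \emph{$s$-succinct} if it is given by a Boolean circuit of size $s$ that maps each vertex to its out-neighbors.

\begin{theorem}\label{thm:space}
Let $0<\eps\le1$, and suppose that matching can be solved in polynomial time within the space given below.
\begin{itemize}
\item[(i)] If the space is $O(n^{2-\eps}m^{\eps/4})$, then reachability in directed graphs with $V$ vertices and $O(V)$ edges can be decided in polynomial time and $\tilde O(V^{1-\eps/12})$ space.
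\item[(ii)] If the space is $n^{2-\eps}\poly(m)$, then there is a $\delta>0$ such that every PRAM computation with space $S$, time $S^\delta$, word length $O(\log S)$ and at most $\sqrt S$ input bits can be simulated sequentially in $\poly(S)$ time and $\tilde O(S^{1-\delta})$ space. In particular, reachability in $V^{\delta/2}$-succinct graphs on $V$ vertices can be decided in $\poly(V)$ time and $\tilde O(V^{1-\delta/2})$ space.
\end{itemize}
\end{theorem}

Part (i) uses expressions of length close to $n^2$. Part (ii) needs a stronger assumption on reachability, but applies to expressions much shorter than the string.

Next we turn to parallel algorithms. The dynamic program handles each operator by at most $O(\log n)$ Boolean matrix products. For every $\eta>0$ it therefore runs in parallel time $O(m\log^2n)$ with space $O(n^{\omega+\eta}m)$. Pushing this exponent below $2$ would have drastic consequences.

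\begin{theorem}\label{thm:collapse}
Suppose that a PRAM algorithm solves matching in space $n^{2-\eps}\poly(m)$ and time $m^e\log^{O(1)}(n+m)$, for some $\eps>0$ and some integer $e\ge1$.
\begin{itemize}
\item[(i)] If $e=1$, then $\mathrm{PSPACE}\subseteq\mathrm{DTIME}(n^{O(\log n)})$.
\item[(ii)] For any $e$, there is a $\delta>0$ such that quantified Boolean formulas with $\nu$ variables and length $\poly(\nu)$ can be decided in time $2^{O(\nu^{1-\delta})}$.
\end{itemize}
\end{theorem}

Thus, unless the collapse in (i) occurs, the best exponent of $n$ in the space or the work of such algorithms lies between $2$ and $\omega\le9/4$. For algorithms that are fast even on deeply nested expressions, no assumption is needed.

\begin{theorem}\label{thm:uncond}
Suppose that a PRAM algorithm solves matching, with worst-case space $S(N)$ and time $T(N)$ on instances with $n+m\le N$. Then there is a constant $C$ such that, for all large $N$,
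\[
S(N)\,T(N)^2\ \ge\ N^2/\log^CN .
\]
\end{theorem}

For example, time $N^{o(1)}$ requires space $N^{2-o(1)}$, and near-linear space requires time $N^{1/2-o(1)}$. Our last result concerns sequential time.

\begin{theorem}\label{thm:time}
Let $\gamma,\eps>0$. If matching can be solved in time $O((n^2m)^{1-\eps})$ on instances with $m=n^{\gamma\pm o(1)}$, then there is a $\delta>0$ such that satisfiability of polynomial-size circuits with $\nu$ inputs can be decided in time $O(2^{(1-\delta)\nu})$.
\end{theorem}

Such a satisfiability algorithm would imply $\mathrm{NEXP}\not\subseteq\mathrm{P}/\poly$~\cite{Wil13}. If $\omega=2$, Theorem~\ref{thm:time} matches the time bound of~\cite{BGJ25} in both $n$ and $m$.

Two things are not achieved here. For $\omega>2$ we do not match the term $n^\omega k$, and we prove no unconditional bound for sequential algorithms.

\subsection{Technical Overview}

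Following~\cite{BGJ25}, the \emph{match graph} of an expression is the Boolean matrix whose entry $(i,j)$ tells whether the substring between positions $i$ and $j$ matches. We use this matrix as the memory of a machine. Concatenating a suitable expression on the left permutes and merges rows, concatenating on the right does the same to columns, and complement negates all entries. So the map $R\mapsto\neg(A\,R\,B)$ can apply about $n^2$ NOR gates at once.

There are two obstacles. An expression is a tree, so each step may mention the previous step only once, or else the length grows exponentially. We therefore pack all registers of the machine into one match graph. Moreover, a substring depends only on its own substrings, so data can move in only one direction. We therefore repeat the list of addresses, and let each step consume one copy at each end of the string. This accounts for the length $T\sqrt S$.

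Now suppose that a fast parallel algorithm for matching uses space $n^{2-\eps}$. Its run on one instance is simulated by another instance, whose string has length only about $n^{1-\eps/2}$. The new string has a short description, so we can repeat this step without ever writing a string down. A PSPACE computation gives an instance with an exponentially long string, and logarithmically many repetitions shrink it to quasi-polynomial size. This proves Theorem~\ref{thm:collapse}. If the algorithm is fast enough, an instance can instead simulate the run of the algorithm on that very instance and give the opposite answer. This proves Theorem~\ref{thm:uncond}.

Several ingredients are known. Comparing bit strings at two places in the text by Boolean combinations of short expressions is standard, see~\cite{Pet02,NNT26}. The reduction from PRAMs to hypercubes by sorting is due to Nassimi and Sahni~\cite{NS81}, and the reduction from reachability to short paths is from~\cite{BBRS98}. Diagonalization has given polynomial lower bounds for pebble games~\cite{AIK84,Ber13}. Lipton and Williams~\cite{LW13} proved a near-quadratic bound for uniform low-depth circuits deciding quantified Boolean formulas. Their paper and~\cite{Wil24} also show how a faster algorithm can be used to improve itself. What is new here is the simulation with quadratic memory and its application to the matching algorithm.

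\subsection{Outline}

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:cube} translates PRAM programs into a simple intermediate model, and Section~\ref{sec:sim} translates that model into expressions, proving Theorem~\ref{thm:sim}. Sections~\ref{sec:space}, \ref{sec:parallel} and~\ref{sec:time} give the bounds on sequential space, parallel algorithms and sequential time.

\section{Regular Expressions and Parallel Machines}\label{sec:prelim}

\paragraph{Regular Expressions}
Each letter of an alphabet $\Sigma$ is an expression, as is the empty string. From expressions $P$ and $P'$ we form $PP'$, $P\mid P'$, $P\cap P'$, $\neg P$ and $P^*$. These denote concatenation, union, intersection, complement in $\Sigma^*$, and star of the corresponding languages. An expression is \emph{star-free} if it contains no star. We write $P^j$ for $j$ copies of $P$ written out in full. Our alphabet is always
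\[
\Sigma=\{\,0,\ 1,\ \langle,\ \rangle,\ \#\,\},
\]
and $\top=\neg(0\cap1)$ is a star-free expression for $\Sigma^*$. Logarithms are to base $2$.

\paragraph{Parallel Machines}
A PRAM has a shared memory of $w$-bit cells with addresses below $2^w$, and processors numbered $0,1,\dots$. Each processor knows its number and has a constant number of $w$-bit registers. All processors run the same finite program in lockstep. The instructions are arithmetic and bitwise operations, shifts, comparisons, jumps, reads and writes. In each step reads precede writes, and the lowest-numbered processor wins a write conflict.

The input is stored one symbol per cell and starts with a header giving its length. All other cells are initially zero. Only processor $0$ is active at first, and it may activate all processors numbered below a value of its choice. The computation ends when processor $0$ accepts or rejects.

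The \emph{time} is the number of steps. The \emph{space} is the number of activated processors plus the number of cells that hold input or are ever written. The \emph{work} is the number of activated processors times the time. The space is at most the input length plus twice the work, so a superlinear lower bound on space is also one on work.

A matching algorithm runs with word length $O(\log(n+m))$. A machine with longer words can call it as a subroutine with constant-factor overhead, by masking results and giving it a separate range of addresses.

\section{Cube Programs}\label{sec:cube}

A \emph{cube program} of dimension $2\ell$ runs on nodes $z\in\{0,1\}^{2\ell}$, which we also read as integers. Each node has $q>2\ell+1$ one-bit registers $r_0(z),\dots,r_{q-1}(z)$, and $q$ is a power of two. On input $x=x_0x_1\cdots$, padded with zeros, registers $1,\dots,2\ell$ of node $z$ initially hold the bits of $z$. Register $2\ell+1$ holds $x_z$, and the other registers hold $0$.

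The program is a sequence of $d\ge1$ instructions. An instruction names registers $a,b_1,b_2$ with $a\notin\{b_1,b_2\}$ and a \emph{shift} $\sigma\in\{0,1\}^{2\ell}$. It performs
\[
r_a(z)\ \leftarrow\ \neg\bigl(r_{b_1}(z\oplus\sigma)\vee r_{b_2}(z\oplus\sigma)\bigr)
\]
at all nodes simultaneously. The output is the final value of $r_0(0)$.

With shift zero, every node can evaluate a Boolean circuit of size $s$ on its own registers, using $O(s)$ instructions and scratch registers. With a unit vector as the shift, every node can copy a bit from its neighbor along one dimension. Suppose each node holds a \emph{record} of $O(w)$ bits, where $\ell=O(w)$. Then $w^{O(1)}$ instructions and registers suffice for two standard hypercube operations~\cite{Lei92}:
\begin{itemize}
\item \emph{Sorting.} Batcher's bitonic network sorts the records in $O(\ell^2)$ rounds, each of which compares neighbors along one dimension.
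\item \emph{Scanning.} A prefix computation of $O(\ell)$ rounds gives each node the nearest preceding record with a specified property.
\end{itemize}
The next lemma is the usual simulation of a PRAM by sorting~\cite{NS81}. We give the proof because we allow arbitrary addresses and need the program to be explicit.

\begin{lemma}\label{lem:cube}
Fix a PRAM program $\Pi$, and let $w\ge2$, $1\le S\le2^w$ and $T\ge1$. There is a cube program with $2S\le4^\ell<8S$, $q\le w^{O(1)}$ and $d\le Tw^{O(1)}$ that outputs the answer of $\Pi$ on every bit string on which $\Pi$ halts within time $T$ and space $S$. It can be generated in $\poly(T,w)$ time with $\poly(w,\log T)$ bits of working space.
\end{lemma}

\begin{proof}
Let $H=4^\ell$. Node $H/2+i$ keeps the state of processor $i$, and this state never moves. Every node also holds one record, which may be blank. Between steps, the records in the lower half represent the memory. They are \emph{stored} records of the form (address, value), with distinct addresses, and a cell without a record is zero. Initially node $z$ creates the record $(z,1)$ if $x_z=1$. This happens only in the lower half, since $|x|\le S$. A step of $\Pi$ is simulated as follows.

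\emph{Reads.} Each node in the upper half creates a request containing its processor number and the address to be read, with a dummy address if it does not read. Sort by address, placing a stored record before the requests for its address. By a scan, each request finds the nearest preceding stored record. It takes the value of that record if the addresses agree, and $0$ otherwise. Sort again, placing the requests last in order of processor number. There are exactly $H/2$ requests, so each returns to its processor.

\emph{Local computation.} Each active processor updates its state by a circuit of size $w^{O(1)}$ determined by $\Pi$. An activation by processor $0$ is broadcast by a scan. Once processor $0$ has halted, no state changes.

\emph{Writes.} Each node in the upper half creates a record (address, value, processor number) if its processor writes, and a blank otherwise. Sort by address, placing new records in order of processor number before the stored one. By a scan, blank out every record whose predecessor has the same address. Mark the remaining records as stored and sort again with blanks last. At most $S\le H/2$ records remain, so they all lie in the lower half.

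The cube program consists of the initialization, $T$ copies of this fixed sequence of $w^{O(1)}$ instructions, and a final copy of the answer from node $H/2$ to its neighbor $0$. The bounds on generating it follow.
\end{proof}

\section{The Simulation}\label{sec:sim}

Fix a cube program with parameters $\ell,q,d$. We write a node as $z=(u,v)$, where $u$ consists of the $\ell$ low bits of $z$ and $v$ of the $\ell$ high bits. The left end of a substring will select $u$, and the right end will select $v$.

\subsection{Layers}

Complement negates all registers at once, so we first put the program in a form where this is harmless. Replace each register $a$ by two \emph{rails} $a^+$ and $a^-$, meant to hold its value and the negation of its value. We call these two rails \emph{partners}. Number the rails $0,\dots,2q-1$, with $0^+$ as rail $0$.

A \emph{layer} assigns to each rail $p$ a set $\src(p)$ of one or two rails and two shifts $\sigma_p,\tau_p\in\{0,1\}^\ell$. Let $X_t(p,u,v)$ be the value of rail $p$ at node $(u,v)$ after $t$ layers. The values $X_0$ are the initial register contents and their negations. Layer $t$ sets
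\begin{equation}\label{eq:layer}
X_t(p,u,v)=\neg\bigvee_{p'\in\src(p)}X_{t-1}(p',\,u\oplus\sigma_p,\,v\oplus\tau_p).
\end{equation}

For an instruction $(a,b_1,b_2,\sigma)$ we use the following layer. Rail $a^+$ has sources $b_1^+$ and $b_2^+$, and its shifts are the two halves of $\sigma$. Every other rail has its partner as its only source, with zero shifts. This leaves the rails of every register other than $a$ unchanged.

We apply this layer twice. The first application puts the new value on $a^+$. Since $a\notin\{b_1,b_2\}$, the second puts the same value on $a^+$ again, and puts its negation on $a^-$. The program thus becomes a sequence of $2d$ layers, and its output is $X_{2d}(0,0,0)$.

\subsection{The String}

Let $K=2q\cdot2^\ell$, and let $x$ be a bit string of length at most $2^\ell$, padded with zeros. For an integer $g\ge0$, write $g\bmod K=p\cdot2^\ell+u$ with $0\le u<2^\ell$, and define
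\[
\rail(g)=p,\qquad \adr(g)=u,\qquad \blk(g)=\lfloor g/K\rfloor .
\]
We call $\blk(g)$ the \emph{block} of $g$. Every pair of a rail and an address occurs exactly once in each block. The \emph{label} $\lab(g)$ consists of $p$ in $\log(2q)$ bits, then $u$ in $\ell$ bits, and then the \emph{data bit} $x_u$. Its length is $\lambda=\ell+\log q+2$. Define
\[
C_g=\langle\ \lab(g)\ \delta_g\ \lab(g+1)\ \rangle,
\qquad
\delta_g=\begin{cases}\#&\text{if $K$ divides $g+1$},\\ 0&\text{otherwise},\end{cases}
\]
and let $Q_{g,h}=C_gC_{g+1}\cdots C_{h-1}$ for $g<h$. Our string is
\[
Q(\ell,q,d,x)=Q_{0,(4d+1)K}.
\]
We will use three facts, all immediate from the definition.
\begin{itemize}
\item $Q_{g,h}$ begins with $\langle\,\lab(g)$ and ends with $\lab(h)\,\rangle$.
\item $Q_{g,h}$ contains exactly $\blk(h)-\blk(g)$ occurrences of $\#$.
\item Every substring that begins with $\langle$ and ends with $\rangle$ is some $Q_{g,h}$.
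\end{itemize}
Each label appears twice, once on either side of a boundary between consecutive strings $C_g$. Both parts of a concatenation that is cut at such a boundary can therefore read it.

\subsection{The Expression}

For $1\le j\le\lambda$ and $\beta\in\{0,1\}$, let
\[
F_j^\beta=\langle\ (0\mid1)^{j-1}\ \beta\ \top
\qquad\text{and}\qquad
G_j^\beta=\top\ \beta\ (0\mid1)^{\lambda-j}\ \rangle .
\]
The string $Q_{g,h}$ matches $F_j^\beta$ iff bit $j$ of $\lab(g)$ is $\beta$, and it matches $G_j^\beta$ iff bit $j$ of $\lab(h)$ is $\beta$. Consider a condition $\varphi$ given by a Boolean formula of size $s$ in the bits of $\lab(g)$ and $\lab(h)$. Substituting these expressions for the variables gives a star-free expression $\test{\varphi}$ of length $O(s\lambda)$, which $Q_{g,h}$ matches iff $\varphi$ holds. For instance, the condition $\adr(h)=\adr(g)\oplus\sigma$ has formula size $O(\ell)$ for fixed $\sigma$.

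Next let
\[
J=(\langle\ \top\ \rangle)\ \cap\ \bigl(\neg(\top\#\top)\ \#\ \neg(\top\#\top)\bigr).
\]
A substring matches $J$ iff it is some $Q_{g,h}$ with $\blk(h)=\blk(g)+1$. Using the sources and shifts of layer $t$, define
\begin{align*}
E&=\test{\rail(g)=\rail(h)},\\
A_t&=J\cap\test{\rail(h)\in\src(\rail(g))\ \text{ and }\ \adr(h)=\adr(g)\oplus\sigma_{\rail(g)}},\\
B_t&=J\cap\test{\rail(g)\in\src(\rail(h))\ \text{ and }\ \adr(g)=\adr(h)\oplus\tau_{\rail(h)}}.
\end{align*}
The conditions in $A_t$ and $B_t$ are disjunctions over at most $4q$ pairs of rails, so they have formula size $O(q\lambda)$. Finally, let
\begin{align*}
R_0&=E\cap\test{X_0(\rail(g),\adr(g),\adr(h))=1},\\
R_t&=E\cap\neg(A_t\,R_{t-1}\,B_t)\qquad\text{for }t=1,\dots,2d.
\end{align*}

It remains to give a formula for the condition in $R_0$. It is a disjunction over the rails. On each rail, the initial value is a constant, a bit of $\adr(g)$ or $\adr(h)$, the input bit $x_z$ for $z=(\adr(g),\adr(h))$, or the negation of one of these. We can obtain $x_z$ in two ways.
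\begin{description}
\item[Short input.] If $|x|\le2^\ell$, we use the string $Q(\ell,q,d,x)$. Then $x_z=1$ iff $\adr(h)=0$ and the data bit of $\lab(g)$ is $1$. In this case the expression does not depend on $x$.
\item[Long input.] For any $|x|\le4^\ell$, we use the string with all data bits zero. We express $x_z=1$ as the disjunction, over the nodes $(u,v)$ with input bit $1$, of the conditions ``$\adr(g)=u$ and $\adr(h)=v$''. This has formula size $O(1+|x|\lambda)$.
\end{description}

\subsection{Correctness}

\begin{lemma}\label{lem:invariant}
Let $0\le t\le2d$, and suppose that $\blk(h)-\blk(g)\ge2t+1$. Then $Q_{g,h}\in L(R_t)$ iff
\[
\rail(g)=\rail(h)\quad\text{and}\quad X_t(\rail(g),\adr(g),\adr(h))=1 .
\]
\end{lemma}

\begin{proof}
We use induction on $t$. The case $t=0$ is the definition of $R_0$. Let $t\ge1$. If the two rails differ, then $Q_{g,h}$ does not match $E$ and both sides are false. So assume that $\rail(g)=\rail(h)=p$, and let $u=\adr(g)$ and $v=\adr(h)$.

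Since $A_t$ is contained in $J$, the prefixes of $Q_{g,h}$ that match $A_t$ are exactly the strings $Q_{g,g'}$ with
\[
\blk(g')=\blk(g)+1,\qquad \rail(g')\in\src(p),\qquad \adr(g')=u\oplus\sigma_p .
\]
There is one such $g'$ for each source of $p$. Likewise, the suffixes that match $B_t$ are exactly the strings $Q_{h',h}$ with
\[
\blk(h')=\blk(h)-1,\qquad \rail(h')\in\src(p),\qquad \adr(h')=v\oplus\tau_p ,
\]
and there is one such $h'$ for each source of $p$.

Every such pair has $\blk(h')-\blk(g')\ge2(t-1)+1$. Hence $g'<h'$, and the induction hypothesis applies to the middle part $Q_{g',h'}$. It matches $R_{t-1}$ iff $g'$ and $h'$ have the same rail $p'$ and $X_{t-1}(p',u\oplus\sigma_p,v\oplus\tau_p)=1$. Therefore $Q_{g,h}$ matches $A_tR_{t-1}B_t$ iff this value is $1$ for some $p'\in\src(p)$. By~\eqref{eq:layer}, $Q_{g,h}$ matches the complement iff $X_t(p,u,v)=1$.
\end{proof}

\subsection{Analysis}

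Apply Lemma~\ref{lem:invariant} with $t=2d$, $g=0$ and $h=(4d+1)K$. Both ends have rail $0$ and address $0$, so the whole string matches $R=R_{2d}$ iff the program outputs $1$.

The string consists of $(4d+1)K$ pieces of length $2\lambda+3$. Each $R_t$ contains $R_{t-1}$ only once and adds $O(q\lambda^2)$ symbols. We have shown the following.

\begin{lemma}\label{lem:expression}
For every cube program there is a star-free expression $R$ of length $O(dq\lambda^2)$ such that, for all $x$ with $|x|\le2^\ell$, the program outputs $1$ on $x$ iff $Q(\ell,q,d,x)\in L(R)$. The string has length $O(dq\lambda2^\ell)$. An input with $|x|\le4^\ell$ can be handled with a string of the same length and an expression of length $O((dq+|x|)\lambda^2)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Combine Lemmas~\ref{lem:cube} and~\ref{lem:expression}. We have $\sqrt S\le2^\ell<\sqrt{8S}$, $\lambda=O(w)$, $q\le w^{O(1)}$ and $d\le Tw^{O(1)}$, which gives the lengths. If $|x|\le\sqrt S$, the input is short.

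A symbol of $Q$ is determined by arithmetic on its position and by at most one bit of $x$. To write $R$ from left to right, output the part of $R_t$ before $R_{t-1}$ for $t=2d,\dots,1$, then $R_0$, and then the remaining parts for $t=1,\dots,2d$. Each part depends on a single instruction, which we regenerate when needed. To obtain one symbol, we run this procedure and count.
\end{proof}

Note that for short inputs the parameters $\ell,q,d$ and the expression $R$ depend only on $\Pi,w,S,T$, and can be computed in $\poly(T,w)$ time. We use this in Section~\ref{sec:parallel}.

\section{Sequential Space}\label{sec:space}

We need the following reduction, whose short proof we recall.

\begin{lemma}[Barnes, Buss, Ruzzo and Schieber~\cite{BBRS98}]\label{lem:bbrs}
Let $1\le\Lambda\le V$. Suppose that, in a directed graph on $V$ vertices, we can test in $\poly(V)$ time and space $M$ whether the distance from one vertex to another is at most $r$, for any $r\le\Lambda$. Then we can decide reachability in $\poly(V)$ time and $O(M)+\tilde O(V/\Lambda)$ space.
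\end{lemma}

\begin{proof}
Let $s$ be the source, and fix $j$ with $0\le j<\Lambda$. Let $U_i$ consist of $s$ and all vertices at distance exactly $j,j+\Lambda,\dots,j+i\Lambda$ from $s$. We find $U_0$ directly with the test.

For $r\in\{\Lambda-1,\Lambda\}$, a vertex is within distance $r$ of $U_i$ iff it is within distance $j+i\Lambda+r$ of $s$. To see this, consider the last vertex of $U_i$ on a shortest path from $s$. So we obtain $U_{i+1}$ by adding the vertices that are within distance $\Lambda$ of $U_i$ but not within distance $\Lambda-1$. The target is reachable iff it is within distance $\Lambda$ of $U_V$.

For some $j$ we have $|U_V|\le V/\Lambda+1$. We try each $j$ in turn and abandon it if the set grows beyond this size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
In both parts we run the assumed algorithm on an instance from Theorem~\ref{thm:sim}, recomputing each input symbol when it is requested. This costs polynomial time and polylogarithmic extra space.

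(i) Let $\Lambda=\lceil V^{\eps/12}\rceil$. A PRAM tests whether a distance is at most $r\le\Lambda$ by breadth-first search with one processor per edge. In each of $r$ rounds, a processor marks the head of its edge if the tail was already marked. Including the input, this uses space $S=\tilde O(V)$ and time $T=\tilde O(\Lambda)$. Theorem~\ref{thm:sim} gives an instance with $n=\tilde O(\Lambda\sqrt V)$ and $m=\tilde O(V)$. The assumed algorithm solves it in space
\[
O(n^{2-\eps}m^{\eps/4})=\tilde O(\Lambda^2V^{1-\eps/2+\eps/4})=\tilde O(V^{1-\eps/12}).
\]
Now apply Lemma~\ref{lem:bbrs}.

(ii) Let the assumed space be $O(n^{2-\eps}m^c)$, and set $\delta=\eps/(2c+6)$. The input of the PRAM is short, so Theorem~\ref{thm:sim} gives $n=\tilde O(S^{1/2+\delta})$ and $m=\tilde O(S^\delta)$. The space used is
\[
\tilde O(S^{1-\eps/2+(c+2)\delta})=\tilde O(S^{1-\delta}).
\]

For the claim on reachability, let $\Lambda=\lceil V^{\delta/2}\rceil$. Assign a processor to each vertex, let it evaluate the circuit to find the out-neighbors, and run breadth-first search as above. This takes space $S=\tilde O(V^{1+\delta/2})$, where we may assume $S\ge V$. The time and the input length are $\tilde O(V^{\delta/2})$, so for large $V$ they are at most $S^\delta$ and $\sqrt S$, respectively. The sequential simulation uses space $\tilde O(V^{(1+\delta/2)(1-\delta)})=\tilde O(V^{1-\delta/2})$. Lemma~\ref{lem:bbrs} completes the proof.\end{proof}

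\section{Parallel Algorithms}\label{sec:parallel}

We now apply the simulation to a matching algorithm $\mathcal A$. We will use that a PRAM can write $Q(\ell,q,d,x)$ in polylogarithmic time from the four arguments, with one processor per symbol.

\subsection{Shrinking an Instance}

A \emph{descriptor} is a bit string $y$ that encodes a tuple $(R,\ell,q,d,x)$ with $|x|\le2^\ell$. It consists of a header, which holds the three numbers and the lengths of $R$ and $x$ in binary, followed by $R$ and $x$. It \emph{describes} the instance with expression $R$ and string $Q(\ell,q,d,x)$. We write $\mu$ for the length of $y$ and $n$ for the length of this string. Thus $m\le\mu$, while $n$ may be exponential in $\mu$.

\begin{lemma}\label{lem:shrink}
Suppose that $\mathcal A$ satisfies the hypothesis of Theorem~\ref{thm:collapse}, with $\eps\le1$ rational. There is a constant $C\ge1$ with the following property. Given a descriptor with parameters $\mu,n$, we can compute in time $\poly(\mu,\log n)$ a descriptor of an instance with the same answer, whose parameters satisfy
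\[
\mu'\le\mu^e\,w^C
\qquad\text{and}\qquad
n'\le n^{1-\eps/2}(\mu w)^C,
\]
where $w=\Theta(\log(n+\mu))$ and $w\ge2$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the following PRAM program. On input $y$, it writes out the instance described by $y$, runs $\mathcal A$ on it, and returns the answer. This is one fixed program, independent of $y$. For a suitable constant $c\ge2$, it runs with word length $w=\Theta(\log(n+\mu))$ within space and time bounds
\[
S=\Theta(n^{2-\eps}\mu^c)
\qquad\text{and}\qquad
T=\Theta(\mu^ew^c).
\]
We can compute such bounds from $n$ and $\mu$, and we choose them so that $\mu^2\le S\le2^w$. Then $y$ is a short input.

Theorem~\ref{thm:sim} gives an expression $R'$ and parameters $\ell',q',d'$ such that $Q(\ell',q',d',y)\in L(R')$ iff $\Pi$ accepts $y$. We output the descriptor of $(R',\ell',q',d',y)$. Its length is $Tw^{O(1)}+O(\mu)$, and its string has length at most $T\sqrt S\,w^{O(1)}$. Only $R'$ and the parameters need to be computed, which takes $\poly(T,w)$ time.
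\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
We may assume that $\eps\le1$ is rational. Consider a quantified Boolean formula with $\nu$ variables and length $\poly(\nu)$. A PRAM decides it in time $\poly(\nu)$ and space $2^\nu\poly(\nu)$, with word length $O(\nu)$. It evaluates the quantifier-free part on all assignments in parallel and then eliminates the quantifiers one at a time. By Theorem~\ref{thm:sim}, we can compute in polynomial time a descriptor with the same answer as the formula, with
\[
\mu_0=\poly(\nu)\qquad\text{and}\qquad\log n_0=O(\nu).
\]

We apply Lemma~\ref{lem:shrink} repeatedly, as long as
\begin{equation}\label{eq:continue}
n\ge(\mu w)^{4C/\eps}.
\end{equation}
Each such round gives $n'\le n^{1-\eps/4}$. It also has $\mu\le n\le n_0$, and hence $w=O(\nu)$. After $j$ rounds we therefore have
\begin{equation}\label{eq:recurrence}
\log n_j\le(1-\eps/4)^j\log n_0
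\qquad\text{and}\qquad
\log\mu_j\le e\log\mu_{j-1}+O(\log\nu).
\end{equation}
If~\eqref{eq:continue} fails after $j$ rounds, then $\log n_j=O(\log\mu_j+\log\nu)$. When we stop, we write out the current instance and solve it by the sequential dynamic program in $\poly(n_j,\mu_j)$ time.

(i) By the first bound in~\eqref{eq:recurrence}, condition~\eqref{eq:continue} fails after $O(\log\nu)$ rounds. For $e=1$ the second bound then gives $\log\mu_j=O(\log^2\nu)$ in all rounds. So at the end $\log n_j=O(\log^2\nu)$ too, and the total time is $\nu^{O(\log\nu)}$. The claim follows because deciding quantified Boolean formulas is PSPACE-complete~\cite{SM73}.

(ii) We may assume $e\ge2$. We stop after $\lfloor\log_e\sqrt\nu\rfloor$ rounds, or earlier if~\eqref{eq:continue} fails. Throughout,
\[
\log\mu_j=O(e^j\log\nu)=O(\sqrt\nu\log\nu).
\]
If we stop early, the same bound holds for $\log n_j$. Otherwise $\log n_j=O(\nu^{1-\delta})$, where
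\[
\delta=\tfrac12\log_e\frac1{1-\eps/4}
\]
satisfies $0<\delta<1/2$. In both cases the total time is $2^{O(\nu^{1-\delta})}$.
\end{proof}

\subsection{An Unconditional Bound}

\begin{proof}[Proof of Theorem~\ref{thm:uncond}]
Let $\mathcal A$ be the algorithm, and let $\overline\Pi$ be the following fixed program. Its input $y$ encodes a tuple $(R,\ell,q,d)$. It writes out $R$ and the string $Q(\ell,q,d,y)$, whose data bits are the bits of $y$ itself. It then runs $\mathcal A$ on this instance and returns the \emph{opposite} answer.

Fix a large $N$, and let $S=S(N)$ and $T=T(N)\ge1$. We have $S\ge N$, because the space includes the input. Suppose for a contradiction that $ST^2<N^2/\log^CN$, where $C$ is chosen below. Then
\begin{equation}\label{eq:small}
T\sqrt S<\frac{N}{\log^{C/2}N}
\qquad\text{and}\qquad
T<\frac{\sqrt N}{\log^{C/2}N}.
\end{equation}

There is a constant $c_1\ge1$, depending only on $\mathcal A$, with the following property. Whenever $|y|\le N$ and the instance written by $\overline\Pi$ has size at most $N$, the program halts within space $S'=c_1S$ and time $T'=T\lceil\log N\rceil^{c_1}$. A word length $w=O(\log N)$ with $S'\le2^w$ suffices for this.

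Apply Theorem~\ref{thm:sim} for short inputs to $\overline\Pi,w,S',T'$. This gives $R,\ell,q,d$, none of which depend on the input. Let $y$ be their encoding, and let $Q=Q(\ell,q,d,y)$. We have
\[
|y|=O(T'w^c)\qquad\text{and}\qquad |R|+|Q|\le2T'\sqrt{S'}\,w^c,
\]
where $c$ depends only on $\overline\Pi$. Take $C>2(c+c_1)$. For large $N$, the bounds~\eqref{eq:small} give $|y|\le\sqrt N\le\sqrt{S'}$ and $|R|+|Q|\le N$. So $y$ is a short input, $Q$ is well defined, and $\overline\Pi$ halts on $y$ within the stated bounds. Hence
\[
Q\in L(R)\iff\overline\Pi\text{ accepts }y\iff\mathcal A\text{ rejects }(R,Q).
\]
This contradicts the correctness of $\mathcal A$.
\end{proof}

\section{Sequential Time}\label{sec:time}

The two ends of a substring range over $n^2$ possibilities. To gain the factor $m$, we enumerate further possibilities in the expression.

\begin{proof}[Proof of Theorem~\ref{thm:time}]
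Consider a circuit with $\nu$ inputs and size $\poly(\nu)$, and let $\ell=\lfloor\nu/(2+\gamma)\rfloor$. For each assignment $\alpha$ to the last $\nu-2\ell$ inputs, we build a cube program of dimension $2\ell$. Node $z$ evaluates the circuit on $(z,\alpha)$. Then, for each dimension in turn, every node takes the OR of its result with that of its neighbor. The output is $1$ iff $\alpha$ extends to a satisfying assignment.

Pad all these programs to the same $q,d=\poly(\nu)$. They take no input, so Lemma~\ref{lem:expression} gives the same string $Q$ for all of them, and an expression $R_\alpha$ of length $\poly(\nu)$ for each. Let $R$ be the union of the expressions $R_\alpha$. Then $Q\in L(R)$ iff the circuit is satisfiable, and
\[
n=2^\ell\poly(\nu),\qquad m=2^{\nu-2\ell}\poly(\nu)=n^{\gamma\pm o(1)}.
\]
We can build the instance in $(n+m)\poly(\nu)$ time and solve it in $2^{(1-\eps)\nu}\poly(\nu)$ time. Both are $O(2^{(1-\delta)\nu})$ for any $\delta<\min\{\eps,\ 1/2,\ 2/(2+\gamma)\}$.
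\end{proof}

\section{Concluding Remarks}

The match graphs of an extended regular expression can hold the memory of an arbitrary parallel computation. This explains the quadratic space of the known algorithms, and it gives lower bounds that do not depend on fine-grained conjectures.

Three questions remain. The first is whether the term $n^\omega k$ is optimal when $\omega>2$. Our simulation uses matrix products only to move data, so it cannot go beyond $n^2$ per operator. The second is whether Theorems~\ref{thm:collapse} and~\ref{thm:uncond} have analogues for sequential algorithms. Our proofs do not extend, because both the expression and the string must be at least as long as the time they simulate. The third is whether those two theorems hold for randomized algorithms, whose random bits need not fit in the string.

\end{document}
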